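\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{rep}{\reptitle}
\newenvironment{restate}[1]{\renewcommand{\reptitle}{#1}\begin{rep}}{\end{rep}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sM}{\mathsf M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title[Milnor's invariants of solvable links]{Milnor's invariants of solvable links: optimal bounds and a converse}
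\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otto showed that Milnor's invariants of an $(n)$-solvable link vanish in lengths up to $2^{n+2}-1$. We determine, up to finite index, all the restrictions that solvability places on Milnor's invariants of any length. Modulo each term of the lower central series, the longitudes of an $(n)$-solvable link lie in $[F^{(n)},F^{(n+1)}]$, and those of an $(n.5)$-solvable link lie in $F^{(n+2)}$. Conversely, any finite set of invariants compatible with these conditions is realized after passing to a power. We deduce the optimal vanishing range at every stage of the filtration and for every number of components. For $(n.5)$-solvable links with at least three components it is $3\cdot 2^{n+1}-1$. We also show that $\cF^m_{n.5}/\cF^m_{n+1}$ has abelianization of infinite rank for every $m\ge2$. Finally, we show that all of Milnor's invariants vanish for a $0$-bipolar link.
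\end{abstract}

\maketitle

\section{Introduction}

The solvable filtration $\{\cF^m_h\}$, $h\in\frac12\mathbb N_0$, of the string link concordance group was introduced by Cochran, Orr and Teichner \cite{COT}. Harvey \cite{Ha} and Cochran and Harvey \cite{CH} found infinitely generated subgroups in its quotients. Their examples are boundary links, so Milnor's invariants do not detect them.

Otto \cite[Theorem 3.1]{Ot} related the filtration to Milnor's invariants. She proved that $\bar\mu_L(I)=0$ for $|I|\le 2^{n+2}-1$ whenever $L$ is $(n)$-solvable. Her theorem needs only part of the definition of solvability, and we call the links it covers \emph{weakly $(n)$-solvable} (Definition~\ref{def:solv}). Later work has concerned the bottom of the filtration. Martin classified links up to $(0)$-solvability \cite{Ma2} and showed that $(0.5)$-solvable links have vanishing Sato--Levine invariants \cite{Ma1}. Davis, Harvey and Park \cite{DHP} showed that no finite list of Milnor's invariants detects $(0.5)$-solve-equivalence to a sublink of a homology boundary link. To our knowledge, Otto's bound has remained the best one for general $n$, even for $(n.5)$-solvable links.

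Our main theorem keeps Otto's hypothesis and restricts the invariants of every length. Let $F$ be the free group on the meridians. For a group $G$, put
\[
V^{n}(G)=[G^{(n)},G^{(n+1)}],\qquad V^{n.5}(G)=G^{(n+2)}.
\]

\begin{restate}{Theorem \ref{thm:main}}
Let $\sigma$ be a string link. Suppose that its closure is $(h)$-solvable, or that $h=n$ is an integer and its closure is weakly $(n)$-solvable. Then the longitudes of $\sigma$ lie in $V^h(F)F_k/F_k$ for every $k$.
\end{restate}

The case $h=0.5$ is closely related to the invariance of the nullity under $(0.5)$-solvable cobordism \cite{CNT}, through Hillman's work on Chen groups \cite{Hi}. Up to finite index, there are no further restrictions.

\begin{restate}{Theorem \ref{thm:converse}}
For a string link $\sigma$ and $k\ge2$, the following are equivalent.
\begin{itemize}
\item[i.] The longitudes of $\sigma$ lie in $V^h(F)F_k/F_k$.
\item[ii.] Some positive power of $\sigma$ has the same Milnor invariants of length at most $k$ as an $(h)$-solvable string link.
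\end{itemize}
The exponent in {\rm ii} may be taken to be $96^{k-1}$.
\end{restate}

For the first nonvanishing invariants, Theorem~\ref{thm:first} gives explicit generators, up to a quotient of exponent dividing $96$. We do not determine this finite quotient exactly. Passing to a power cannot be avoided in general (Remark~\ref{rem:index}). The ambiguity does not affect the vanishing range, which we find in all cases. Let $\nu(m,h)$ be the least length of a nonzero Milnor invariant of an $(h)$-solvable link with $m$ components.

\begin{restate}{Theorem \ref{thm:length}}
If $m\ge3$, then $\nu(m,n)=2^{n+2}$ and $\nu(m,n.5)=3\cdot2^{n+1}$. For $m=2$ the values are
\[
\begin{array}{c|cccccc|cc}
h&0&0.5&1&1.5&2&2.5&n\ge3&n.5,\ n\ge3\\ \hline
\nu(2,h)&4&8&10&16&20&32&21\cdot2^{n-2}&63\cdot2^{n-3}
\end{array}
\]
The least length for weakly $(n)$-solvable links is also $\nu(m,n)$.
\end{restate}

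Thus Otto's bound improves for every half-integer, and for two-component links it improves for every integer $n\ge1$.

Otto used her theorem to find an infinite cyclic subgroup of $\cF^m_{n.5}/\cF^m_{n+1}$ when $m\ge3\cdot2^{n+1}$. Invariants of unbounded length give more.

\begin{restate}{Theorem \ref{thm:rank}}
For all $m\ge2$ and $n\ge0$, the abelianization of $\cF^m_{n.5}/\cF^m_{n+1}$ has infinite rank.
\end{restate}

Otto also obtained the bound $2^{n+2}-1$ for the $n$-positive, $n$-negative and $n$-bipolar links of \cite{CHH,CP}. Cochran and Tweedy \cite{CT} then showed that the first nonzero Cochran invariant $\beta^i$ of a $0$-positive two-component link has a fixed sign. We show that the entire first nonvanishing Milnor invariant of a $0$-positive link is, up to a universal sign, a sum of squares (Theorem~\ref{thm:definite}). This removes the bound for bipolar links altogether.

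\begin{restate}{Corollary \ref{cor:bipolar}}
If $L$ is $0$-bipolar, then $\bar\mu_L(I)=0$ for every $I$.
\end{restate}

\section{Preliminaries}

Manifolds are smooth and oriented, $m\ge2$, and $n$ denotes a nonnegative integer. We write $G_k$ and $G^{(n)}$ for the lower central and derived series of a group, with $G_1=G^{(0)}=G$. The zero-framed surgery on a link $L$ is $M_L$.

\begin{definition}\label{def:solv}
An $m$-component link $L$ is \textbf{weakly $(n)$-solvable} if $M_L$ bounds a compact connected $4$-manifold $W$ such that
\begin{itemize}
\item[i.] $H_1(M_L)\cong\Z^m$, and $H_1(M_L)\to H_1(W)$ is an isomorphism;
\item[ii.] $H_2(W)$ has a basis represented by closed connected surfaces whose fundamental groups map into $\pi_1(W)^{(n)}$.
\end{itemize}
It is \textbf{$(n)$-solvable} if the basis can be taken to consist of embedded surfaces $L_j,D_j$ with trivial normal bundles, disjoint except for one transverse positive intersection of $L_j$ with $D_j$ for each $j$. It is \textbf{$(n.5)$-solvable} if moreover each $\pi_1(L_j)$ maps into $\pi_1(W)^{(n+1)}$.
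\end{definition}

The string links with $(h)$-solvable closure form a normal subgroup $\cF^m_h$ of the string link concordance group $\mathcal C^m$; see \cite{Ha,Ot}. Every link is the closure of a string link.

We recall some standard facts from \cite{Mi,Or,HL}. Let $F$ be free on $x_1,\dots,x_m$, and let $\pi$ be the group of a string link $\sigma$. The meridians induce $F/F_k\cong\pi/\pi_k$ \cite{St}, so the zero-framed longitudes give elements $\lambda_i(\sigma)\in F/F_k$. These carry the same information as Milnor's invariants of length at most $k$. If $A_\sigma$ is the automorphism $x_i\mapsto\lambda_i(\sigma)^{-1}x_i\lambda_i(\sigma)$ of $F/F_k$, then
\begin{equation}\label{eq:stack}
\lambda_i(\sigma\tau)=\lambda_i(\sigma)\,A_\sigma(\lambda_i(\tau)).
\end{equation}

Let $\sL=\bigoplus\sL_k$ be the free Lie ring on $X_1,\dots,X_m$, so that $\sL_k=F_k/F_{k+1}$, and put $\sH=\sL_1$. Let $\sD$ be the kernel of the bracket $\sH\otimes\sL\to\sL$. We grade it by total degree, so $\sD_\ell\subset\sH\otimes\sL_{\ell-1}$. The string links whose invariants of length less than $\ell$ vanish form a normal subgroup $\cN_\ell$ of $\mathcal C^m$. The map
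\[
\mu_\ell:\cN_\ell\to\sD_\ell,\qquad \mu_\ell(\sigma)=\sum_iX_i\otimes[\lambda_i(\sigma)],
\]
is a homomorphism with kernel $\cN_{\ell+1}$. It records the invariants $\bar\mu(I)$, $|I|=\ell$, of the closure. We set
\[
\sM^h_\ell=\mu_\ell(\cF^m_h\cap\cN_\ell).
\]
This is the group of first nonvanishing invariants of length $\ell$ of $(h)$-solvable links.

Any $a\in\sL$ can be written uniquely as $\sum X_ia_i$ with $a_i$ in the enveloping ring $\Z\langle X_1,\dots,X_m\rangle$. For $b$ in a left $\sL$-module $B$, define
\[
a\star b=\sum_iX_i\otimes a_ib\in\sH\otimes B.
\]
When $B=\sL$ we use the adjoint action. Then $X_i\star b=X_i\otimes b$, and
\begin{equation}\label{eq:star}
[a,a']\star b=a\star(a'b)-a'\star(ab).
\end{equation}
For $a,b\in\sL$ the bracket map sends $a\star b$ to $[a,b]$, so
\[
\langle a,b\rangle=a\star b+b\star a
\]
lies in $\sD$. By \eqref{eq:star},
\begin{equation}\label{eq:triple}
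\langle a,[b,c]\rangle=a\star[b,c]+b\star[c,a]+c\star[a,b].
\end{equation}
This expression is alternating in $a,b,c$. In particular the symmetric pairing $\langle\ ,\ \rangle$ is invariant.

Bracket monomials $a,b$ are rooted labeled trees, and joining their roots gives a tree $t$. By \eqref{eq:star}, $\langle a,b\rangle$ is the element $\eta(t)$ of \cite{CST}. That is, it is the sum over the leaves of $t$ of the label of the leaf tensored with the bracket obtained by rooting $t$ there.

Finally, we define graded subgroups
\begin{align*}
\sV^n&=[\sL^{(n)},\sL^{(n+1)}],&\sT^n&=\langle\sL^{(n+1)},\sL^{(n+1)}\rangle,\\
\sV^{n.5}&=\sL^{(n+2)},&\sT^{n.5}&=\langle\sL^{(n+1)},\sL^{(n+2)}\rangle,
\end{align*}
and $\sZ^h=\sD\cap(\sH\otimes\sV^h)$. Here and below, products of subgroups denote spans.

\section{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\sigma$ be a string link. Suppose that its closure is $(h)$-solvable, or that $h=n$ is an integer and its closure is weakly $(n)$-solvable. Then the longitudes of $\sigma$ lie in $V^h(F)F_k/F_k$ for every $k$.
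\end{theorem}

We will apply obstruction theory first to $W$ and then to the complement of the surfaces in $W$. The obstruction theory is a variant of the arguments of Stallings and Dwyer \cite{St,Dw}; compare \cite{CH}. The use of linking tori in the complement of a $2$-complex follows Krushkal and Teichner \cite{KT}.

Let $Y$ be a connected manifold with elements $x_1,\dots,x_m\in\pi_1(Y)$ that give a basis of $H_1(Y)\cong\Z^m$. For a normal subgroup $N$ of $F$, call $Y$ \textbf{free modulo $N$} if for every $k$ there is a homomorphism
\[
\rho^N_k:\pi_1(Y)\to F/NF_k\quad\text{with}\quad x_i\mapsto x_i .
\]
It is unique if it exists, because the $x_i$ generate every nilpotent quotient of $\pi_1(Y)$.

\begin{lemma}\label{lem:lift}
Let $A$ and $B$ be normal subgroups of $F$, and let $Y$ be free modulo $A$ and modulo $B$. Suppose that $H_2(Y)$ is generated by maps of closed surfaces, each with standard generators $\alpha_s,\beta_s$ such that $\rho^A_k(\alpha_s)=1$ and $\rho^B_k(\beta_s)=1$ for all $s$ and $k$. Then $Y$ is free modulo $[A,B]$.
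\end{lemma}

\begin{proof}
Put $N=[A,B]$. We construct $\rho^N_k$ by induction, the case $k=1$ being trivial. The group $F/NF_{k+1}$ is a central extension of $F/NF_k$ by $C=NF_k/NF_{k+1}$. The obstruction to lifting $\rho^N_k$ lies in $H^2(Y;C)$, which equals $\operatorname{Hom}(H_2(Y),C)$ since $H_1(Y)$ is free. Up to sign, its value on one of the given surfaces is $\prod_s[\tilde\alpha_s,\tilde\beta_s]$, where $\tilde\alpha_s,\tilde\beta_s$ are any lifts of $\rho^N_k(\alpha_s),\rho^N_k(\beta_s)$.

By uniqueness, $\rho^N_k$ reduces to $\rho^A_k$ modulo $A$. Hence $\tilde\alpha_s$ may be represented by an element of $A$. Likewise $\tilde\beta_s$ may be represented by an element of $B$. The product is then trivial, so a lift exists. After multiplying it by a suitable homomorphism $H_1(Y)\to C$, it sends $x_i$ to $x_i$.
\end{proof}

\begin{lemma}\label{lem:complement}
Let $\Sigma$ be the union of closed connected surfaces $S_1,\dots,S_r$, immersed in general position in the interior of a $4$-manifold $W$. Put $Y=W-\Sigma$. Suppose that the map $H_2(W)\to\Z^r$ given by intersection with the $S_j$ is onto. Then:
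\begin{itemize}
\item[i.] $H_1(Y)\to H_1(W)$ is an isomorphism;
\item[ii.] the kernel of $H_2(Y)\to H_2(W)$ is generated by the normal circle bundles $T_\gamma$ over loops $\gamma\subset\Sigma$ that avoid the double points.
\end{itemize}
\end{lemma}

\begin{proof}
Duality gives $H_i(W,Y)\cong H^{4-i}(\Sigma)$. Thus $H_1(W,Y)=0$ and $H_2(W,Y)\cong\Z^r$, and $H_2(W)\to H_2(W,Y)$ is the intersection map. The exact sequence of the pair gives i.

Let $\Sigma^\circ$ be $\Sigma$ with its finitely many double points removed. The map $H_1(\Sigma^\circ)\cong H^1_c(\Sigma^\circ)\to H^1(\Sigma)\cong H_3(W,Y)$ is onto. It takes a loop $\gamma$ to the normal disk bundle over $\gamma$, whose boundary is $T_\gamma$. This gives ii.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the closure of $\sigma$, let $h$ be $n$ or $n.5$, and let $W$ be as in Definition~\ref{def:solv}. The meridians of $\sigma$ provide the elements $x_i\in\pi_1(M_L)$.

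Trivially $W$ is free modulo $F^{(0)}$. Suppose it is free modulo $F^{(j)}$ for some $j\le n$. The homomorphisms to $F/F^{(j)}F_k$ kill $\pi_1(W)^{(j)}$, so they kill the groups of the basis surfaces. By Lemma~\ref{lem:lift} with $A=B=F^{(j)}$, $W$ is free modulo $F^{(j+1)}$. Hence $W$ is free modulo $F^{(n)}$ and modulo $F^{(n+1)}$.

\emph{The case $h=n$.} The intersection form of $W$ is unimodular. Indeed, $H_2(W)\to H_2(W,M_L)$ is onto because $H_1(M_L)\to H_1(W)$ is injective. Also $H_2(W,M_L)\cong\operatorname{Hom}(H_2(W),\Z)$ because $H_1(W)$ is free, and a surjection between free abelian groups of equal finite rank is an isomorphism.

Put all the basis surfaces in general position, and let $Y$ be their complement. Lemma~\ref{lem:complement} applies, so $Y$ is also free modulo $F^{(n)}$ and $F^{(n+1)}$, by composition with $\pi_1(Y)\to\pi_1(W)$. A class in $H_2(Y)$ is orthogonal to the whole basis, so it vanishes in $H_2(W)$. Hence the tori $T_\gamma$ generate $H_2(Y)$.

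The group of $T_\gamma$ is generated by a push-off of $\gamma$ and a circle fiber. The first maps into $\pi_1(W)^{(n)}$, and the second is trivial in $\pi_1(W)$. Lemma~\ref{lem:lift} with $A=F^{(n)}$ and $B=F^{(n+1)}$ shows that $Y$ is free modulo $V^n(F)$.

\emph{The case $h=n.5$.} Now let $Y$ be the complement of the surfaces $L_j$ only. Because of the duals $D_j$, Lemma~\ref{lem:complement} applies, and $Y$ is free modulo $F^{(n+1)}$. The image of a class of $H_2(Y)$ in $H_2(W)$ is orthogonal to every $L_j$, so it is a combination of the $L_j$. These surfaces are disjoint and have trivial normal bundles, so they have push-offs in $Y$. Therefore $H_2(Y)$ is generated by these push-offs and the tori $T_\gamma$. The group of each of these surfaces maps into $\pi_1(W)^{(n+1)}$. Lemma~\ref{lem:lift} with $A=B=F^{(n+1)}$ shows that $Y$ is free modulo $V^{n.5}(F)$.

In both cases $M_L\subset Y$. Writing $\pi$ for the group of $\sigma$, we obtain
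\[
\pi\to\pi_1(M_L)\to F/V^h(F)F_k,\qquad x_i\mapsto x_i.
\]
On $\pi/\pi_k\cong F/F_k$ this is the natural projection. The longitudes are trivial in $\pi_1(M_L)$, so they lie in its kernel.
\end{proof}

\section{Trees and the Derived Series}

In this section we compare the condition in Theorem~\ref{thm:main} with the groups $\sT^h$ spanned by trees. Fix $j\ge0$ and write
\[
J=\sL^{(j)},\qquad J'=[J,J],\qquad Q=\sL/J,\qquad R=J/J'.
\]
Let $U$ be the enveloping ring of $Q$. Left and right modules are identified by $bx=-xb$ for $x\in Q$, and tensor products over $\Z$ carry the diagonal action. The first lemma is the Lie version of the Magnus embedding.

\begin{lemma}\label{lem:magnus}
The groups $Q$ and $R$ are free abelian, and there is an exact sequence of right $U$-modules
\begin{equation}\label{eq:magnus}
0\to R\to P\to U\to\Z\to0,
\end{equation}
where $P$ is the free module $\bigoplus_iX_i\otimes U$ and the first map is $\sum X_ia_i\mapsto\sum X_i\otimes a_i$. The Chevalley--Eilenberg sequence $\Lambda^3J\to\Lambda^2J\to J$ is exact, and the bracket induces $\Lambda^2R\cong J'/[J,J']$.
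\end{lemma}

\begin{proof}
Suppose $Q$ is free abelian, as it is for $j=0$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal U=\Z\langle X_1,\dots,X_m\rangle$ is free over the enveloping ring of $J$. So $0\to\bigoplus X_i\,\mathcal U\to\mathcal U\to\Z\to0$ is a free resolution over that ring, and $H_*(J;\Z)$ is the homology of $P\to U$. In degree one this gives \eqref{eq:magnus}. In degree two it gives $H_2(J;\Z)=0$, which is the asserted exactness. The image of $\Lambda^3J$ lies in $J'\wedge J$, so $J'/[J,J']\cong\Lambda^2J/(J'\wedge J)=\Lambda^2R$.

Since $R\subset P$ is free abelian, so is $\sL/J'$. The lemma follows by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:leading}
The group $\sL/\sV^h$ is torsion-free, and the image of $F_k\cap V^h(F)F_{k+1}$ in $\sL_k$ is $\sV^h_k$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:magnus}. The group $\sV^h_k$ is spanned by monomials whose corresponding group commutators lie in $V^h(F)$, so the image contains $\sV^h_k$.

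For the other inclusion, make the nilpotent Lie algebra $(\sL/(\sV^h+\sL_{>k}))\otimes\Q$ into a group by the Baker--Campbell--Hausdorff formula, and map $F$ to it by $x_i\mapsto X_i$. The group commutator of elements of two ideals lies in the bracket of those ideals. So this map kills $V^h(F)F_{k+1}$. It sends $w\in F_k$ to its class $[w]$. Hence $w\in F_k\cap V^h(F)F_{k+1}$ implies that a nonzero multiple of $[w]$ lies in $\sV^h$, and then so does $[w]$.
\end{proof}

The next lemma is a Lie analogue of results on relation modules of groups, due to Kuz'min; see \cite{Ku,KKS}.

\begin{lemma}\label{lem:four}
For $i\ge1$, the group $H_i(Q;\Lambda^2R)$ is annihilated by $4$.
\end{lemma}

\begin{proof}
Let $C$ be the complex $R\to P\to U$ in degrees $2,1,0$. By the K\"unneth theorem, $C\otimes C\to\Z$ is a resolution. Its top term is $R\otimes R$, in degree $4$. Every other term is a sum of tensor products of a free $U$-module with a $\Z$-free module, and hence is free over $U$. Dimension shifting gives $H_i(Q;R\otimes R)\cong H_{i+4}(Q;\Z)$ for $i\ge1$.

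The graded flip of $C\otimes C$ is a chain map covering the identity of $\Z$. On $R\otimes R$ it is the ordinary flip $f$. So $f$ acts as the identity on $H_i(Q;R\otimes R)$. Let $\iota:\Lambda^2R\to R\otimes R$ be antisymmetrization and let $\kappa:R\otimes R\to\Lambda^2R$ be the projection. Then $\kappa\iota=2$ and $\iota\kappa=1-f$. On $H_i(Q;\Lambda^2R)$ we get $4=\kappa(1-f)\iota=0$.
\end{proof}

Let $p:\sH\otimes J'\to\sH\otimes\Lambda^2R$ be the projection, whose kernel is $\sH\otimes[J,J']$. Define
\[
\psi:\Lambda^3J\to\sD,\qquad\psi(a\wedge b\wedge c)=\langle a,[b,c]\rangle .
\]
The image of $\psi$ is $\langle J,J'\rangle$, which lies in $\sH\otimes J'$ by \eqref{eq:triple}.

\begin{lemma}\label{lem:trees}
\leavevmode
\begin{itemize}
\item[i.] If $z\in\sD\cap(\sH\otimes J')$, then $8z\in\langle J,J'\rangle$.
\item[ii.] If $w\in\Lambda^3J$ and $p\psi(w)=0$, then $12w$ vanishes in the coinvariants $(\Lambda^3R)_Q$, and $12\psi(w)\in\langle J',J'\rangle$.
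\end{itemize}
\end{lemma}

\begin{proof}
Tensoring \eqref{eq:magnus} with $\Lambda^2R$ over $U$ gives a complex
\begin{equation}\label{eq:complex}
0\to R\otimes_U\Lambda^2R\xrightarrow{\ \star\ }\sH\otimes\Lambda^2R\to\Lambda^2R .
\end{equation}
Its homology at the first two terms is $H_2(Q;\Lambda^2R)$ and $H_1(Q;\Lambda^2R)$. Both are annihilated by $4$.

i. The element $p(z)$ is a cycle in \eqref{eq:complex}, so $4z\in J\star J'+\sH\otimes[J,J']$. By \eqref{eq:star}, $X_i\otimes[a,b]=[X_i,a]\star b+a\star[X_i,b]$, and therefore $\sH\otimes[J,J']\subset J\star J'$. So we can write $4z=\sum a_s\star b_s$ with $a_s\in J$ and $b_s\in J'$. Since $z\in\sD$, we have $\sum[a_s,b_s]=0$. With $\delta(a\wedge b)=a\star b-b\star a$,
\[
8z=\sum\langle a_s,b_s\rangle+\delta\Big(\sum a_s\wedge b_s\Big).
\]
By Lemma~\ref{lem:magnus}, $\sum a_s\wedge b_s$ is a sum of elements $[a,b]\wedge c+[b,c]\wedge a+[c,a]\wedge b$ with $a,b,c\in J$. By \eqref{eq:star} and \eqref{eq:triple}, $\delta$ sends such an element to $2\langle a,[b,c]\rangle-\langle a,[b,c]\rangle$. Hence $8z\in\langle J,J'\rangle$.

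ii. By \eqref{eq:triple}, $p\psi$ is the composite
\[
\Lambda^3J\to(\Lambda^3R)_Q\xrightarrow{\ \Delta\ }R\otimes_U\Lambda^2R\xrightarrow{\ \star\ }\sH\otimes\Lambda^2R,
\]
where $\Delta(a\wedge b\wedge c)$ is the cyclic sum of $a\otimes(b\wedge c)$. The kernel of $\star$ is annihilated by $4$. The kernel of $\Delta$ is annihilated by $3$, since $\Delta$ followed by exterior multiplication is multiplication by $3$. This proves the first claim.

Now $\psi$ maps $J'\wedge\Lambda^2J$ into $\langle J',J'\rangle$. By invariance of the pairing, it kills $x\cdot w'$ for all $x\in\sL$ and $w'\in\Lambda^3J$. It therefore induces a map $(\Lambda^3R)_Q\to\sD/\langle J',J'\rangle$, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:algebra}
For every $h$ we have $96\,\sZ^h\subset\sT^h$. Moreover $8\,\sZ^{n.5}\subset\sT^{n.5}$.
\end{proposition}

\begin{proof}
For $h=n.5$, apply Lemma~\ref{lem:trees}i with $J=\sL^{(n+1)}$. For $h=n$, take $J=\sL^{(n)}$ and $z\in\sZ^n$. Then $8z=\psi(w)$ for some $w$, and $p(z)=0$. Hence $96z\in\langle J',J'\rangle=\sT^n$ by Lemma~\ref{lem:trees}ii.
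\end{proof}

We also need a positivity property of $r\star r=\frac12\langle r,r\rangle$.

\begin{lemma}\label{lem:squares}
If $r_1,\dots,r_q\in\sL_d\otimes\R$ are not all zero, then $\sum r_j\star r_j\ne0$.
\end{lemma}

\begin{proof}
Suppose that the word $X_{i_1}\cdots X_{i_d}$ has nonzero coefficient in $r_1$. Define $\phi:\sL\otimes\R\to\mathfrak{so}(d+1)$ by
\[
\phi(X_i)=\sum_{s:\,i_s=i}(E_{s-1,s}-E_{s,s-1}),
\]
where the matrix units are indexed by $0,\dots,d$. The $(0,d)$ entry of $\phi(r_1)$ is the chosen coefficient, so $\phi(r_1)\neq0$.

The form $B(a,b)=-\operatorname{tr}(\phi(a)\phi(b))$ is symmetric, invariant and positive semidefinite, and $B(r_1,r_1)>0$. Define a linear functional by $t(X_i\otimes b)=B(X_i,b)$. Induction using \eqref{eq:star} gives $t(a\star b)=\deg(a)B(a,b)$ for homogeneous $a$. Hence $t(\sum r_j\star r_j)>0$.
\end{proof}

\section{Bing Doubling and Solvability}

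We now realize the groups $\sT^h$. The links are those constructed by Cochran \cite{Co}. Their solvability comes from Otto's observation that Bing doubling raises solvability by one \cite{Ot}. We give a direct argument that covers all the trees we need.

\begin{proposition}\label{prop:realize}
For all $h$ and $\ell$, we have $\sT^h_\ell\subset\sM^h_\ell$.
\end{proposition}

\begin{proof}
Define the \emph{depth} of a bracket monomial by $e(X_i)=0$ and $e([c,c'])=1+\min\{e(c),e(c')\}$. Then $\sL^{(j)}$ is spanned by the monomials of depth at least $j$. Since $\sM^h_\ell$ is a group, it suffices to realize $\pm\langle a,b\rangle$ for monomials of total degree $\ell$ with $e(a),e(b)\ge n+1$, and with $e(b)\ge n+2$ if $h=n.5$.

To a monomial $c$ we associate a labeled link $P_c$ in a solid torus $N$. The link $P_{X_i}$ is the core, labeled $i$. The link $P_{[c,c']}$ is obtained by inserting $P_c$ and $P_{c'}$, without twisting, along the two components of the Bing double of the core.

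Insert $P_a$ and $P_b$ along the components of a zero-framed Hopf link. Band together the components that have the same label, and add a split unknot for each missing label. The resulting link $L$ has vanishing invariants of length less than $\ell$, and $\mu_\ell(L)=\pm\langle a,b\rangle$; see \cite[Chapter 7]{Co} and \cite[Theorem 6 and Section 1.4]{CST}. It remains to prove that $L$ is $(h)$-solvable.

A meridian disk of $N$ meets the Bing double in two points of one component. Tubing along that component gives a punctured torus in the complement, with a symplectic basis freely homotopic to the meridians of the two components. By induction, the meridian of $N$ lies in $\pi_1(N-P_c)^{(e(c))}$. Moreover, if $e(c)\ge1$, it bounds an embedded punctured torus $G_c\subset N-P_c$ whose group maps into $\pi_1(N-P_c)^{(e(c)-1)}$.

Let $D\subset S^2$ be a disk with center $u$, and choose $v\notin D$. In $W'=S^2\times S^2-\operatorname{int}(D\times D)$, the disjoint disks
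\[
\Delta_a=(S^2-\operatorname{int}D)\times\{u\},\qquad\Delta_b=\{u\}\times(S^2-\operatorname{int}D)
\]
bound a Hopf link and induce the zero framing on it. The spheres $S_a=\{v\}\times S^2$ and $S_b=S^2\times\{v\}$ form a basis of $H_2(W')$ and meet once. The sphere $S_a$ meets $\Delta_a$ once and misses $\Delta_b$, and symmetrically for $S_b$.

A tubular neighborhood of $\Delta_a$ is a $4$-ball. In its boundary, $P_a$ is an iterated Bing double of the unknot, hence an unlink. So $P_a$ bounds disjoint disks properly embedded in this ball. The sphere $S_a$ meets the ball in a normal disk. Replace that normal disk by an annulus running along the boundary of the ball to $\partial W'$, followed by $G_a$. Do the same for $b$.

After a push into the interior, we have embedded tori $S'_a,S'_b$ that miss the new disks, are homologous to $S_a,S_b$, and meet once. They have self-intersection zero, so their normal bundles are trivial. Their groups map into the terms $e(a)-1$ and $e(b)-1$ of the derived series of the group of the disk exterior.

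Finally, attach a collar to $W'$, and in it add the bands and the disks for the split unknots. Let $W$ be the exterior of the resulting $m$ disks bounded by $L$. It contains the previous exterior, so the conditions on fundamental groups persist. The disks miss a basis of $H_2(W')$ and are therefore null-homologous. It follows that $\partial W=M_L$. The exact sequence of $(W',W)$ shows that $H_1(W)$ is free on the meridians and that $H_2(W)\cong H_2(W')$. Thus $W$ satisfies Definition~\ref{def:solv} with $L_1=S'_b$ and $D_1=S'_a$.
\end{proof}

\begin{theorem}\label{thm:first}
For all $h$ and $\ell$,
\[
96\,\sZ^h_\ell\ \subset\ \sT^h_\ell\ \subset\ \sM^h_\ell\ \subset\ \sZ^h_\ell .
\]
If $h=n.5$, then $96$ may be replaced by $8$. The first nonvanishing invariant of a weakly $(n)$-solvable link also lies in $\sZ^n$.
\end{theorem}

\begin{proof}
The first two inclusions are Propositions~\ref{prop:algebra} and~\ref{prop:realize}. The last inclusion and the final statement follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:leading}.
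\end{proof}

\begin{theorem}\label{thm:converse}
For a string link $\sigma$ and $k\ge2$, the following are equivalent.
\begin{itemize}
\item[i.] The longitudes of $\sigma$ lie in $V^h(F)F_k/F_k$.
\item[ii.] Some positive power of $\sigma$ has the same Milnor invariants of length at most $k$ as an $(h)$-solvable string link.
\end{itemize}
The exponent in {\rm ii} may be taken to be $96^{k-1}$.
\end{theorem}

\begin{proof}
Write $V=V^h(F)$, and let $\cV_k\subset\mathcal C^m$ be the set defined by i. Since $VF_k/F_k$ is characteristic in $F/F_k$, \eqref{eq:stack} shows that $\cV_k$ is a subgroup. It contains $\cF^m_h\cN_{k+1}$ by Theorem~\ref{thm:main}. Condition ii says that a positive power of $\sigma$ lies in $\cF^m_h\cN_{k+1}$.

Let $\sigma\in\cV_k$. Suppose $\sigma^e=\tau\sigma'$ with $\tau\in\cF^m_h$, $\sigma'\in\cN_\ell$ and $\ell\le k$. This holds for $\ell=2$ and $e=1$. Then $\sigma'\in\cV_k$, so $\mu_\ell(\sigma')\in\sZ^h_\ell$ by Lemma~\ref{lem:leading}. By Theorem~\ref{thm:first}, $(\sigma')^{96}\in\cF^m_h\cN_{\ell+1}$. Since $\cF^m_h$ is normal, $\sigma^{96e}\in\cF^m_h\cN_{\ell+1}$. Induction on $\ell$ gives ii with the stated exponent.

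Conversely, suppose $\sigma^e\in\cV_k$ with $e>0$. We show by induction that $\sigma\in\cV_j$ for $j\le k$, the case $j=1$ being trivial. Let $\sigma\in\cV_j$ with $j<k$. Its longitudes define elements of $VF_j/VF_{j+1}$. By Lemma~\ref{lem:leading}, this is the torsion-free group $\sL_j/\sV^h_j$, and $A_\sigma$ acts trivially on it. By \eqref{eq:stack}, the longitudes of $\sigma^e$ are $e$ times those of $\sigma$ in this group. They vanish, so $\sigma\in\cV_{j+1}$.
\end{proof}

\begin{remark}\label{rem:index}
The inclusion $\sM^h_\ell\subset\sZ^h_\ell$ can be strict. We have $\sZ^0_4=\sD_4$, and this group contains the invariant of the Whitehead link, for which $\bar\mu(1122)=\pm1$. However, $\bar\mu(1122)$ is even for $(0)$-solvable links \cite[Theorem 1]{Ma2}.
\end{remark}

\section{Applications to $\{\cF^m_h\}$}

\begin{theorem}\label{thm:length}
If $m\ge3$, then $\nu(m,n)=2^{n+2}$ and $\nu(m,n.5)=3\cdot2^{n+1}$. For $m=2$ the values are
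\[
\begin{array}{c|cccccc|cc}
h&0&0.5&1&1.5&2&2.5&n\ge3&n.5,\ n\ge3\\ \hline
\nu(2,h)&4&8&10&16&20&32&21\cdot2^{n-2}&63\cdot2^{n-3}
\end{array}
\]
The least length for weakly $(n)$-solvable links is also $\nu(m,n)$.
\end{theorem}

\begin{proof}
The group $\sD$ is torsion-free. By Theorem~\ref{thm:first}, the least length in question is therefore the least degree in which $\sT^h$ is nonzero.

Let $d_1\le d_2\le d_3$ be the three smallest degrees in a homogeneous basis of $J=\sL^{(j)}$. By Lemma~\ref{lem:magnus}, $\Lambda^2J\to J'$ is an isomorphism in degrees less than $d_1+d_2+d_3$. In particular, if the lowest piece of $J$ has degree $d$ and rank $r\ge3$, then the lowest piece of $J'$ has degree $2d$ and rank $\binom r2\ge3$. So for $m\ge3$ we have $d_1=d_2=d_3=2^j$.

For $m=2$, the ideal $\sL^{(1)}$ has ranks $1,2,3$ in degrees $2,3,4$. Hence $\sL^{(2)}$ begins with ranks $2,4$ in degrees $5,6$. Next, $\sL^{(3)}$ begins with ranks $1,8$ in degrees $10,11$, and $\sL^{(4)}$ begins with rank $8$ in degree $21$. Thus for $j=1,2,3$ the triple $(d_1,d_2,d_3)$ is
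\[
(2,3,3),\qquad(5,5,6),\qquad(10,11,11),
\]
and for $j\ge4$ all three entries equal $21\cdot2^{j-4}$.

Take $j=n+1$, and let $a,b,c$ be basis elements of degrees $d_1,d_2,d_3$. The group $\sT^n=\langle J,J\rangle$ vanishes below degree $2d_1$, and $\langle a,a\rangle\neq0$ by Lemma~\ref{lem:squares}. So $\nu(m,n)=2d_1$.

The group $\sT^{n.5}=\psi(\Lambda^3J)$ vanishes below degree $d_1+d_2+d_3$. In every case $d_3<d_1+d_2$, so $a,b,c$ are independent in $R$. Then $a\wedge b\wedge c$ is a nonzero element of lowest degree in the free abelian group $\Lambda^3R$. As $Q$ raises degrees, it has infinite order in $(\Lambda^3R)_Q$. By Lemma~\ref{lem:trees}ii, $\langle a,[b,c]\rangle\ne0$. So $\nu(m,n.5)=d_1+d_2+d_3$.
\end{proof}

To study the quotients of the filtration, we need elements of $\sT^{n.5}$ of arbitrarily large degree that do not come from the next stage.

\begin{lemma}\label{lem:family}
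Let $J=\sL^{(n+1)}$, let $a\in J$ be homogeneous with nonzero image in $R$, and let $X=X_1$. For even $q\ge2$, no nonzero multiple of
\[
z_q=\big\langle a,\big[[X,a],(\operatorname{ad}X)^qa\big]\big\rangle\in\sT^{n.5}
\]
lies in $\sH\otimes\sV^{n+1}$.
\end{lemma}

\begin{proof}
We have $\sV^{n+1}=[J,J']$, and $\sH\otimes\Lambda^2R$ is torsion-free. So it suffices to show that $p(z_q)\ne0$. The ring $U$ is a domain. The modules $R\subset P$ and $\Lambda^2R\subset P\otimes P$ lie in free $U$-modules, so they are torsion-free over $U$. In particular the elements $X^ia\in R$ are nonzero, and they have distinct degrees.

Since $J$ acts trivially on $\Lambda^2R$, \eqref{eq:star} gives $(X^ia)\star y=(-1)^ia\star X^iy$ for $y\in\Lambda^2R$. By \eqref{eq:triple}, $p(z_q)=a\star y$, where
\[
y=Xa\wedge X^qa+X(a\wedge X^qa)+X^q(a\wedge Xa).
\]
The coefficient of $a\wedge X^{q+1}a$ in $y$ is $2$, so $y\ne0$. Write $a=\sum X_ia_i$. By \eqref{eq:magnus}, some $a_i$ is nonzero in $U$. Then $a_iy\neq0$, and so $a\star y\ne0$.
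\end{proof}

\begin{theorem}\label{thm:rank}
For all $m\ge2$ and $n\ge0$, the abelianization of $\cF^m_{n.5}/\cF^m_{n+1}$ has infinite rank.
\end{theorem}

\begin{proof}
Put $K=F^{(n+1)}$ and $K'=[K,K]$, so that $V^{n.5}(F)=K'$ and $V^{n+1}(F)=[K,K']$. By Theorem~\ref{thm:main}, the longitudes define maps
\[
\theta_k:\cF^m_{n.5}\to\big(K'F_k/[K,K']F_k\big)^m
\]
to abelian groups, and these maps vanish on $\cF^m_{n+1}$. For $\sigma\in\cF^m_{n.5}$, the automorphism $A_\sigma$ is the identity modulo $K'F_k$. It therefore fixes every commutator of two elements of $K$ modulo $[K,K']F_k$. By \eqref{eq:stack}, each $\theta_k$ is a homomorphism.

Let $\ell_q=3\deg a+q+1$ be the degree of $z_q$. By Proposition~\ref{prop:realize}, there are string links $\sigma_q\in\cF^m_{n.5}\cap\cN_{\ell_q}$ with $\mu_{\ell_q}(\sigma_q)=z_q$. By Lemmas~\ref{lem:leading} and~\ref{lem:family}, $\theta_{\ell_q}(\sigma_q)$ has infinite order. On the other hand, $\theta_{\ell_q}(\sigma_{q'})=0$ for $q'>q$. Hence $\sigma_2,\sigma_4,\dots$ are linearly independent in the abelianization.
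\end{proof}

\section{The Bipolar Filtration and Milnor's Invariants}

A link is \textbf{$0$-positive} if it bounds disjoint null-homologous disks in a simply connected, positive definite $4$-manifold with boundary $S^3$ \cite{CHH,CP,CT}. Such a link has vanishing linking numbers, and the exterior of the disks is a positive definite manifold bounded by $M_L$. The definition of \textbf{$0$-negative} is analogous, and \textbf{$0$-bipolar} means both. Every $n$-bipolar link is $0$-bipolar.

\begin{theorem}\label{thm:definite}
Let $L$ have vanishing linking numbers. Suppose that $M_L=\partial W$, where $W$ is compact and the intersection form on $H_2(W;\R)$ is definite of sign $\epsilon$. If $L$ has a nonzero Milnor invariant, then the first one has even length $\ell=2s$, and
\[
\mu_\ell(L)=\epsilon_0\,\epsilon\sum_jr_j\star r_j
\]
for some $r_j\in\sL_s\otimes\R$. The sign $\epsilon_0$ depends only on orientation conventions.
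\end{theorem}

The proof uses a transgression formula of Chern--Simons type for connections with values in a free nilpotent Lie algebra, in the spirit of Chen's formal connections \cite{Ch}.

\begin{proof}
Let $\ell\ge3$ be the first nonvanishing length, and write $\mu_\ell(L)=\sum X_i\otimes\Lambda_i$. Put $\mathfrak g=(\sL/\sL_{\ge\ell})\otimes\R$. The operation $\star$ is well defined on $\mathfrak g\times\mathfrak g$ modulo terms of degree greater than $\ell$, which we discard.

Let $\omega$ be a $\mathfrak g$-valued $1$-form, with curvature $\Omega=d\omega+\frac12[\omega,\omega]$. The Bianchi identity is $d\Omega=-[\omega,\Omega]$, and \eqref{eq:star} gives $\omega\star[\omega,\Omega]=\frac12[\omega,\omega]\star\Omega$. Therefore
\begin{equation}\label{eq:CS}
d(\omega\star\Omega)=\Omega\star\Omega .
\end{equation}

We first construct a form on $M_L$. Let $G$ be the link group. Since the shorter invariants vanish, $G/G_\ell\cong F/F_\ell$. So there is a homomorphism $G\to\exp\mathfrak g$ sending the $i$th meridian to $\exp X_i$ and the $i$th longitude to the central element $\exp\Lambda_i$. The Lie group $\exp\mathfrak g$ is contractible. Hence this homomorphism is the holonomy of a flat $\mathfrak g$-valued $1$-form on the link exterior that equals $X_i\,d\theta+\Lambda_i\,d\varphi$ near the $i$th boundary torus. Here $\theta,\varphi\in\R/\Z$ are the meridional and longitudinal coordinates.

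Extend this form over the $i$th surgery solid torus by $X_i\,d\theta+f(t)\Lambda_i\,d\varphi$. Here $t$ is the radial coordinate, and $f$ is $0$ near the core and $1$ near the boundary. The resulting form $\omega_M$ has curvature $\Omega_M=f'(t)\Lambda_i\,dt\wedge d\varphi$ on that solid torus, and it is flat outside the solid tori. Thus $\Omega_M$ takes values in degree $\ell-1$, and
\[
\int_{M_L}\omega_M\star\Omega_M=\epsilon_0\,\mu_\ell(L).
\]
By \eqref{eq:CS} and Stokes' theorem, every extension $\omega$ of $\omega_M$ to $W$ satisfies
\begin{equation}\label{eq:stokes}
\int_W\Omega\star\Omega=\epsilon_0\,\mu_\ell(L).
\end{equation}

Choose an extension for which the lowest degree $s$ occurring in $\Omega$ is as large as possible. Since $\mu_\ell(L)\ne0$, \eqref{eq:stokes} gives $2s\le\ell$, and so $s<\ell-1$. The component $\Omega_s$ therefore restricts to zero on $M_L$. It is closed by the Bianchi identity, so it defines a class in $H^2(W,M_L;\R)\otimes\sL_s$. This class is nonzero. Otherwise $\Omega_s=d\xi$ for an $\sL_s\otimes\R$-valued form $\xi$ restricting to zero on $M_L$, and the extension $\omega-\xi$ would have a larger value of $s$.

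Write $[\Omega_s]=\sum\alpha_j\otimes r_j$, where the $\alpha_j$ form a basis with $\int_W\alpha_i\wedge\alpha_j=\epsilon\,\delta_{ij}$. The degree $2s$ part of the left side of \eqref{eq:stokes} is $\epsilon\sum r_j\star r_j$, which is nonzero by Lemma~\ref{lem:squares}. The right side lies in degree $\ell$. Hence $2s=\ell$, and the formula follows.
\end{proof}

\begin{corollary}\label{cor:bipolar}
If $L$ is $0$-bipolar, then $\bar\mu_L(I)=0$ for every $I$.
\end{corollary}

\begin{proof}
Suppose not, and let $\ell$ be the first nonvanishing length. Applying Theorem~\ref{thm:definite} with both signs gives
\[
\sum r_j\star r_j=\epsilon_0\,\mu_\ell(L)=-\sum r'_j\star r'_j,
\]
where the $r_j$ are not all zero. Then $\sum r_j\star r_j+\sum r'_j\star r'_j=0$, contradicting Lemma~\ref{lem:squares}.
\end{proof}

\end{document}
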